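# Triangulating a manifold from a sample of density reach/4, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known algorithms that reconstruct a submanifold of arbitrary codimension up to homeomorphism need a sampling error of at most $c(d)$ times the reach, where $c(d)$ depends on the dimension $d$ of the manifold. We remove this dependence. From $n$ points of $\mathbb R^N$ that are $(\mathrm{reach}/4)$-dense in the manifold, or within Hausdorff distance $\mathrm{reach}/32$ of it, we compute an ambient isotopic triangulation in deterministic time $2^{\mathrm{poly}(d)}n^3N$. Without a time bound, the constants improve to $0.765$ and $0.292$. These lie beyond the tight thresholds at which unions of balls stop recovering even the homology.

## 1. Introduction

Let $M\subset\mathbb R^N$ be a compact $C^2$ submanifold without boundary, of dimension $1\le d<N$ and reach at least $R$. Let $\pi=\pi_M$ be the nearest-point projection. A finite set $P$ is an *$(\varepsilon,\delta)$-sample* of $M$ if every point of $M$ is within $\varepsilon$ of $P$, and every point of $P$ is within $\delta<R$ of $M$. Put

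$$\mu=\frac{\varepsilon^2+2\delta R-\delta^2}{R^2}.$$

Following Attali and Lieutier [1], a finite simplicial complex $K$ embedded in $\mathbb R^N$ is a *faithful triangulation* of $M$ if it lies in the open $R$-neighbourhood of $M$ and $\pi:|K|\to M$ is a homeomorphism. Then $|K|$ is a continuous section of the normal disc bundle, so it is ambient isotopic to $M$.

### Previous results

**Homotopy type.** Niyogi, Smale and Weinberger [2] showed that a union of balls around $P$ recovers the homotopy type under a condition independent of $d$. Attali et al. [3] found the tight condition for this method. For $\delta\le\varepsilon$ it is $\mu\le(2-\sqrt2)^2$. Beyond it, there are samples for which no radius gives the right homology.

**Homeomorphism type.** Algorithms for general dimension and codimension include those of Cheng, Dey and Ramos [4], Boissonnat and Ghosh [5], Aamari and Levrard [6], Fefferman et al. [7], and Attali and Lieutier [1, 8]. Their sampling conditions involve small constants depending on $d$. To my knowledge, no dimension-free guarantee was known in this generality.

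**Hypersurfaces.** This case is easier, because a hypersurface can be read off the boundary of a union of balls [9]. Chazal, Lieutier and Rossignac [10] gave the tight Hausdorff-distance condition for two hypersurfaces to project homeomorphically onto each other. For surfaces in $\mathbb R^3$, the algorithm of [11] gives a triangulation with vertices in $P$ when $\delta=0$ and $\varepsilon\le0.178R$. The recent bounds [12, 13] concern restricted Delaunay triangulations, whose construction uses the surface itself.

### New results

**Theorem A.** *Given $d,R,\varepsilon,\delta$ with $\mu\le1/16$, and an $(\varepsilon,\delta)$-sample of $M$ with $n$ points, a deterministic algorithm computes a faithful triangulation of $M$ lying within $R/14$ of $M$. It takes time $2^{\mathrm{poly}(d)}n^3N$ on a real RAM with square roots.*

The algorithm needs no tangent spaces, orientability, separation or genericity, and the noise may be adversarial. The main noise-free theorem of [2] draws enough random points to be $R/4$-dense. So the same sample that gives homology there now gives a triangulation.

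**Theorem B.** *Suppose $\mu<2-\sqrt2$.*

1. *If $P$ is an $(\varepsilon,\delta)$-sample of two manifolds $M,M'$ of reach at least $R$, then $\pi_M:M'\to M$ is a $C^1$ diffeomorphism. In particular, $M$ and $M'$ are ambient isotopic.*
2. *There is an algorithm, with no time bound claimed, that computes a faithful triangulation of $M$ from $d,R,\varepsilon,\delta,P$.*

*For every $\delta\le\varepsilon$ with $\mu>2-\sqrt2$, the assertion about $\pi_M$ in part 1 fails, already for plane curves.*

| Conclusion, in all dimensions and codimensions | $\varepsilon/R$ for $\delta=0$ | $\varepsilon/R$ for $\delta=\varepsilon$ |
|---|---|---|
| Homotopy type from a union of balls (tight) [3] | 0.585… | 0.171… |
| Homeomorphism type, previous algorithms | depends on $d$ | depends on $d$ |
| Faithful triangulation, Theorem A | 1/4 | 1/32 |
| Faithful triangulation, Theorem B | 0.765… | 0.292… |

No method works when $\varepsilon=\delta>R/2$. A fine sample of the concentric spheres of radii $2.5R$ and $3.5R$ samples both the sphere of radius $3R$ and the union of the spheres of radii $2R$ and $4R$.

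### Method

Thickness estimates for simplices and gluing by partitions of unity both lose factors depending on $d$. We use neither to control angles at the scale of the sample. Instead we fill the neighbourhood of the sample with a fine cloud of points and move the cloud by a flow.

The velocities solve a global convex feasibility problem, whose constraints come from planes that the data cannot rule out as tangent planes. The unknown velocity $\pi(z)-z$ proves feasibility. The true tangent planes are among those not ruled out, so the flow satisfies an invariant-cone inequality relative to $M$. This squeezes the cloud onto a Lipschitz section of the normal bundle. We then smooth and triangulate at a scale so small that dimensional losses are harmless.

Invariant cones are borrowed from hyperbolic dynamics. We also use the relaxation method [14], a core-set search in the style of [15], and protection of Delaunay simplices [16]. The final complex is a version of the flat Delaunay complex of [1].

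## 2. Geometry of positive reach

From now on $R=1$ and $\kappa=2\delta-\delta^2$, so $\mu=\varepsilon^2+\kappa$. Write $d_M$ for the distance to $M$, and $M^s=\{d_M\le s\}$. Let $\Pi_x$ be the orthogonal projector onto the linear tangent space $T_x$, and let $J_x=2\Pi_x-I$. When the base point $x$ is clear, write $v^\top=\Pi_xv$ and $v^\perp=v-v^\top$.

We use the following facts. The first two are from Federer [17, Theorem 4.8], and the third is [18, Corollary 3].

- **(F1)** If $\nu$ is a unit normal at $x$, then $d_M(x+\nu)=1$. Hence $|(y-x)^\perp|\le|y-x|^2/2$ for $y\in M$. Geodesics have curvature at most 1, and distinct components of $M$ are at distance at least 2.
- **(F2)** For $s<1$, the map $\pi$ is $(1-s)^{-1}$-Lipschitz on $M^s$.
- **(F3)** The largest principal angle between $T_x$ and $T_y$ satisfies $2\sin(\angle(T_x,T_y)/2)\le|x-y|$. Hence $\|\Pi_x-\Pi_y\|\le|x-y|$.
- **(F4)** For $x\in M$ and $s\le1$, an $s$-separated subset of $M\cap B(x,0.8)$ has at most $(C/s)^d$ points, with $C$ absolute.

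For (F4), it suffices to check that $|\Pi_x(a-b)|\ge|a-b|/3$ for $a,b\in M\cap B(x,0.8)$. If $|a-b|\ge0.7$, use $|(a-b)^\perp|\le0.64$. Otherwise the angle of $a-b$ with $T_x$ is at most $\arcsin0.35+2\arcsin0.4<68^\circ$.

The next lemma extends an estimate of [18], which treats $c-x$ tangent.

**Lemma 1.** *For $x\in M$ and any point $c$,*
$$(1+d_M(c))^2\le1+|c-x|^2+2|(c-x)^\perp|.$$

*Proof.* This is clear if $(c-x)^\top=0$. Otherwise follow a unit-speed geodesic $g$ from $x$ in the direction $(c-x)^\top$. Put
$$a=\langle c-g,g'\rangle,\qquad L=|c-g-ag'|,\qquad A=|c-g|^2=a^2+L^2.$$
Then $A'=-2a$ and $(L^2)'=-2a\langle c-g,g''\rangle$. Since $g''\perp g'$ and $|g''|\le1$, we have $L'\le a$ almost everywhere while $a\ge0$. So $A+2L$ does not increase during that time.

Initially $a>0$ and $L=|(c-x)^\perp|$. Since $A\ge0$, the function $a$ either reaches zero or comes arbitrarily close to it. At such times, in the limit,
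$$A+2L=A+2\sqrt A\ge d_M(c)^2+2d_M(c).\qquad\blacksquare$$

**Lemma 2.** *If $0\le\eta\le1-\delta$ and $\operatorname{dist}(c,P)\ge1-\delta-\eta$, then $d_M(c)\ge1-\mu-2\eta$.*

*Proof.* We may assume $s=d_M(c)<1$. Write $c=x+s\nu$ with $x\in M$ and $\nu$ a unit normal. Choose $p\in P$ with $|p-x|\le\varepsilon$. By (F1), $|p-(x-\nu)|\ge1-\delta$, which gives $-2\langle p-x,\nu\rangle\le\mu$. Thus
$$1-\kappa-2\eta\le|p-c|^2\le\varepsilon^2+s^2+s\mu .$$
Equivalently, $(1+s)(s-1+\mu)\ge-2\eta$. ∎

**Lemma 3.** *Let $z,z'\in M^{0.067}$ and $v=z'-z$, with $|v|\le0.22$. Take components at $\pi z$.*

- *(a) $|\pi z'-\pi z-v^\top|\le0.15|v|$.*
- *(b) If $|v^\perp|\ge|v^\top|$, then $|v|\le0.215$.*

*Proof.* Put $x=\pi z$, $x'=\pi z'$ and $\ell=|x'-x|\le|v|/0.933$. Then
$$x'-x-v^\top=(x'-x)^\perp-(\Pi_x-\Pi_{x'})(z'-x').$$
The first term is normal at $x$ and the second is tangent. Their norms are at most $\ell^2/2$ and $0.067\ell$. Since $\ell\le0.236$, this proves (a).

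In case (b), part (a) gives $\ell\le0.858|v|$. Therefore
$$|v|/\sqrt2\le|v^\perp|\le0.134+\ell^2/2\le0.134+0.081|v|.\qquad\blacksquare$$

## 3. Proof of Theorem B

Let $U$ be the union of the open balls of radius $1-\delta$ around $P$. By Lemma 2, every manifold $M$ sampled by $P$ satisfies
$$\{d_M<1-\mu\}\subset U\subset\{d_M<1\}.$$

Call a segment a *probe* if it has length at most 2 and both endpoints lie outside $U$. Call a subset of $U$ *transverse* if no probe contains two of its points. Every chord of a unit normal disc of $M$ is a probe. Hence $\pi_M$ is injective on every transverse set.

**Part 1.** Suppose a probe contains $a,b\in M'$ with $|a-b|=\ell>0$. After exchanging $a$ and $b$ if necessary, an endpoint $c$ satisfies $s=|c-a|\le1-\ell/2$. By (F1), the normal component of $c-a$ at $a$ has length at most $s\ell/2$. Lemma 1 gives
$$(1+d_{M'}(c))^2\le1+s(s+\ell)\le2 .$$
So $d_{M'}(c)\le\sqrt2-1<1-\mu$ and $c\in U$, a contradiction. The same computation with $\ell=0$ shows that no probe is tangent to $M'$.

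The kernel of $D\pi_M$ is the normal space, so $\pi_M|_{M'}$ is an injective $C^1$ immersion. By symmetry the two dimensions agree. The image is therefore open and closed.

Finally, $\mu<1$ implies $\varepsilon+\delta<1$. Each $x\in M$ thus has a point $y\in M'$ with $|y-x|<1$, and then $|\pi_My-x|<2$. So the image meets every component of $M$.

**Part 2.** Enumerate the finite embedded complexes $K$ with rational vertices. Stop at the first one such that:

- each closed vertex star has an injective affine map to $\mathbb R^d$ that takes the vertex to an interior point of the image;
- $|K|$ is a transverse subset of $U$;
- every $p\in P$ is at distance less than $1-\delta$ from $|K|$.

These conditions are decidable by Tarski's theorem. They make $|K|$ a closed $d$-manifold on which $\pi$ is injective, with image meeting every component of $M$. By invariance of domain, $K$ is faithful.

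To prove termination, take secant approximations of a $C^1$ triangulation of $M$ [19, §§9–10] and perturb their vertices to rational points. This gives complexes $|K_j|=\phi_j(M)$ of mesh tending to zero, where $\phi_j-\mathrm{id}\to0$ uniformly and in Lipschitz constant. For large $j$, the stars project injectively to tangent planes, and the first and third conditions hold. If transversality failed infinitely often, a limit of probes would meet $M$ twice or be tangent to it. Part 1 excludes both.

**Sharpness.** First suppose $\delta\le\varepsilon$ and $\mu=2-2\cos\alpha$, with $\alpha$ slightly larger than $45^\circ$. Join unit circular arcs of angle $2\alpha$, with endpoints on the horizontal axis, alternately above and below it. This gives a periodic $C^1$ graph $C$. Let $C'$ be its mirror image in the axis. Both are entire graphs of curvature at most 1, so they have reach at least 1.

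Let $P$ be the set of axis points within $\delta$ of $C$. For the arc centred at $(0,-\cos\alpha)$, it contains the points $(u,0)$ with
$$u_0\le|u|\le\sin\alpha,\qquad u_0^2=(1-\delta)^2-\cos^2\alpha .$$
Here $u_0$ is real because $\mu\ge2\delta$. The radial images of these points on the arc are within $\delta$ of $P$. Every other point of the arc is no farther from $\{(\pm u_0,0)\}$ than the apex is, and that squared distance is $u_0^2+(1-\cos\alpha)^2=\varepsilon^2$. So $P$ has the sampling properties for both curves.

Now let $\delta\le\varepsilon$ be arbitrary with $\mu>2-\sqrt2$. Apply this construction to $(c\varepsilon,c\delta)$ for a suitable $c<1$, and enlarge it slightly. The resulting slack lets us smooth the graphs by an even mollifier, wrap them around a very large circle, and replace $P$ by a finite subset. The crossings persist, which handles $\delta=0$.

The projection from one closed curve to the other fixes the crossings, which occur in the same cyclic order on both. If it were a homeomorphism, it would preserve orientation. But its derivative at a crossing is close to $\cos2\alpha<0$. ∎

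## 4. Planes that the data cannot rule out

The rest of the paper proves Theorem A. Assume $\mu\le1/16$, so $\varepsilon\le1/4$ and $\delta\le0.032$. Fix
$$h=1/15,\qquad\eta=10^{-6}.$$

Add auxiliary coordinates $W=\mathbb R^{d+1}$ and put $E=\mathbb R^N\oplus W$. Section 2 applies to $M\subset E$ as well.

A *frame* is a tuple $F=(f_0,\dots,f_d)$ of pairwise orthogonal vectors of $E$ with $|f_0|\le h$ and $|f_1|=\dots=|f_d|=1$. Put $H_F=\operatorname{span}(f_1,\dots,f_d)$ and $J_F=2P_{H_F}-I$, where $P_H$ denotes the orthogonal projector onto $H$.

The frame is *admissible at $z$* if the sphere
$$\{z+f_0+\nu:\ \nu\perp H_F,\ |\nu|=1\}$$
is at distance at least $1-\delta-\eta$ from $P$. For $z\in M^h$, a *true frame* consists of $\pi z-z$ and an orthonormal basis of $T_{\pi z}$. By (F1), its sphere is at distance at least $1-\delta$ from $P$.

**Lemma 4.** *Let $F$ be admissible at $z\in M^h$, and let $x=\pi z$.*

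- *(a) $\langle J_Fv,J_xv\rangle\ge0.47|v|^2$ for all $v$.*
- *(b) If $|f_0|\ge0.066$, then $\langle x-z,f_0\rangle\ge7\cdot10^{-5}$.*

*Proof.* By Lemma 2, the sphere of $F$ is at distance at least $15/16-2\eta$ from $M$.

(a) Put $g=z+f_0-x$, so $|g|\le2/15$. For a unit vector $\nu\perp H_F$, apply Lemma 1 to the two points $x+g\pm\nu$ and average:
$$(31/16-2\eta)^2\le2+|g|^2+2\sqrt{|g|^2+|\nu^\perp|^2}.$$
This gives $|\nu^\perp|^2\ge0.735$. Since $H_F$ and $T_x$ have equal dimension, $\|P_{H_F}-\Pi_x\|^2\le0.265$. Now use
$$\langle J_Fv,J_xv\rangle=|v|^2-2|(P_{H_F}-\Pi_x)v|^2.$$

(b) Put $b=|f_0|$. The point $c=z-(1-b)f_0/b$ lies on the sphere. Expanding $|x-c|^2$ gives
$$\frac{2(1-b)}b\langle x-z,f_0\rangle\ge(15/16-2\eta)^2-h^2-0.934^2\ge0.002.\qquad\blacksquare$$

The data do not identify a true frame. But we can list admissible frames, one of which imitates it on prescribed vectors.

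**Lemma 5.** *Given $z\in M^h\subset\mathbb R^N$ and $a,b\in\mathbb R^N$ of norm at most 10, one can compute in time $2^{\mathrm{poly}(d)}nN$ a list of frames admissible at $z$. At least one listed frame satisfies*
$$\big||f_0|-d_M(z)\big|\le\eta,\qquad|\langle f_0-(\pi z-z),a\rangle|\le\eta,\qquad|\langle(J_F-J_{\pi z})a,b\rangle|\le\eta .$$

*Proof.* Only points $p$ with $|p-z|\le3$ can violate admissibility. With $y=p-z-f_0$, the squared distance from $p$ to the sphere is
$$|y|^2+1-2\Big(|y|^2-\sum_{i\ge1}\langle p-z,f_i\rangle^2\Big)^{1/2}.$$
For fixed $p$, it depends only on $|f_0|$ and the vector $I_p(F)=(\langle p-z,f_i\rangle)_{i=0}^d$. The dependence is uniformly continuous, with a modulus independent of $d$ and $N$.

Fix a true frame $F^*$. There is therefore an absolute constant $c>0$ such that, if $p$ violates admissibility of $F$ and $\big||f_0|-|f_0^*|\big|\le c$, then
$$|I_p(F)-I_p(F^*)|\ge c.\tag{1}$$
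Let $\eta'=\min(c/6,\eta/1000)$. Measure distances between frames by $(\sum_i|f_i-f_i'|^2)^{1/2}$.

We search a tree of subspaces $V\subset\mathbb R^N$, starting at $\operatorname{span}(a,b)$. At $V$, enumerate an $\eta'$-net of the frames in $V\oplus W$, and list its admissible members. For each other member, choose a violating $p$ and create the child $V+\operatorname{span}(p-z)$. Stop at depth $\lceil36(d+1)/c^2\rceil+1$.

All subspaces have dimension $O(d)$. The nets can be obtained by orthonormalizing grid points and have size $2^{O(d^2\log(d+1))}$. This gives the time bound.

For correctness, consider a node $V$. Map the span of the vectors $(I-P_V)f_i^*$ isometrically into $W$, by a linear map $\iota$. Then
$$f_i^V=P_Vf_i^*+\iota\big((I-P_V)f_i^*\big)$$
is a frame in $V\oplus W$. It has the same inner products with vectors of $V$ as $F^*$ has. Let $F$ be a net member within $\eta'$ of it. If $F$ is admissible, it satisfies the conclusion, because $a,b\in V$.

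Otherwise let $p$ be its chosen violator, and put $q=(I-P_V)(p-z)$. By (1),
$$\sum_i\langle q,f_i^*\rangle^2=|I_p(F^V)-I_p(F^*)|^2\ge(c-3\eta')^2\ge c^2/4 .$$
Since $|q|\le3$, passing to this child increases $\sum_i|P_Vf_i^*|^2$ by at least $c^2/36$. That sum never exceeds $d+1$, so this branch succeeds before the depth limit. ∎

## 5. Squeezing the sample onto a Lipschitz section

**Proposition 6.** *Let $0<\gamma<10^{-4}$. In time $2^{\mathrm{poly}(d)}\gamma^{-O(d)}n^3N$ one can compute a set $Y\subset M^h$ of at most $2^{\mathrm{poly}(d)}\gamma^{-O(d)}n$ points with these properties.*

- **(Y1)** *$\pi(Y)$ is $\gamma$-dense in $M$.*
- **(Y2)** *If $y,y'\in Y$ and $v=y'-y$ has $|v|\le0.22$, then $|v^\perp|^2\le|v^\top|^2+\gamma^2$, with components taken at $\pi y$.*
- **(Y3)** *$|y-y'|\le3|\pi y-\pi y'|+2\gamma$ for all $y,y'\in Y$.*

The proof occupies this section. Put $\vartheta=\gamma^{10}$.

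### The initial cloud

Choose a maximal $0.09$-separated subset $P'$ of $P$. Consider all subsets of $P'$ that have at most $d+1$ points and fit in a ball of radius $\varepsilon+0.1$. The projections of the points of $P'$ are $0.026$-separated. By (F4), there are at most $2^{O(d^2)}n$ such subsets.

Put a $\vartheta/4$-dense barycentric grid on the convex hull of each subset. Call the resulting points $z_1,\dots,z_m$.

These points lie in $M^h$. Indeed, let $z=\sum t_ip_i$ be one of them. Write $z=\pi z+d_M(z)\nu$ and $c=\pi z+\nu$. Then
$$1-\kappa\le\sum t_i|p_i-c|^2=|z-c|^2+\sum t_i|p_i-z|^2\le(1-d_M(z))^2+(\varepsilon+0.1)^2 .$$
Since $\kappa+(\varepsilon+0.1)^2\le0.1225<1-(14/15)^2$, we get $d_M(z)<h$.

### Computing velocities

Suppose the current points $z_i$ lie in $M^h$. They keep their labels even if they coincide. For an ordered pair $(i,j)$, write $v=z_j-z_i$.

Consider the following convex constraints on velocities $u_1,\dots,u_m\in\mathbb R^N$. Each has a relaxed version, obtained by replacing its constant by the one in the last column.

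| | Constraint | Imposed for | Relaxed constant |
|---|---|---|---|
| C1 | $\lvert u_i\rvert\le h$ | all $i$ | $0.067$ |
| C2 | $\langle u_i,f_0\rangle\ge7\cdot10^{-5}$ | $F$ admissible at $z_i$ with $\lvert f_0\rvert\ge0.066$ | $6\cdot10^{-5}$ |
| C3 | $\lvert u_j-u_i\rvert\le3\max(\lvert v\rvert,\vartheta)$ | all $i,j$ | $4$ |
| C4 | $\langle J_Fv,v+2(u_j-u_i)\rangle\ge0.17\lvert v\rvert^2$ | $F$ admissible at $z_i$, and $\vartheta\le\lvert v\rvert\le0.22$ | $0.166$ |

The unknown velocities $u_i^*=\pi z_i-z_i$ satisfy all the unrelaxed constraints. C1 is clear, C2 is Lemma 4(b), and C3 follows from (F2). For C4, Lemma 3(a) gives
$$\big|v+2(u_j^*-u_i^*)-J_{\pi z_i}v\big|\le0.3|v|,$$
and Lemma 4(a) applies.

Start from $u=0$ and test the relaxed constraints as follows.

- Test C1 and C3 directly.
- When C1 passes for $i$, test C2 on the list from Lemma 5 for $z_i$, with $a=b=u_i$.
- When C3 passes for $(i,j)$, test C4 on the list for $z_i$, with $a=v/|v|$ and $b=(v+2(u_j-u_i))/|v|$.

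Whenever a test fails, project $u\in(\mathbb R^N)^m$ onto the corresponding unrelaxed constraint and continue. Each such projection has an explicit formula.

A projection moves $u$ by $\Omega(\vartheta)$, onto a convex set containing $u^*$. It therefore decreases $|u-u^*|^2$ by $\Omega(\vartheta^2)$. Initially $|u-u^*|^2\le m$, so all tests pass after $O(m/\vartheta^2)$ projections.

A projection changes at most two velocities, so only $O(m)$ tests must be repeated after it. The total time is $2^{\mathrm{poly}(d)}\vartheta^{-2}m^2nN$.

At termination, the relaxed C1 and C3 hold. Each list contains a frame imitating the true one, so we also have
$$\langle u_i,u_i^*\rangle\ge5\cdot10^{-5}\qquad\text{if }d_M(z_i)\ge0.0665,\tag{2}$$
$$\langle J_{\pi z_i}v,\ v+2(u_j-u_i)\rangle\ge0.165|v|^2\qquad\text{if }\vartheta\le|v|\le0.22.\tag{3}$$

### The flow

Put $\lambda=10^{-4}$. Replace every $z_i$ by $z_i^+=z_i+\lambda u_i$, and compute new velocities. Do this $k=\lceil2\lambda^{-1}\ln(1/\gamma)\rceil$ times. Let $Y$ be the final set.

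**The points stay in $M^h$.** If $d_M(z_i)<0.0665$, the step is too short to leave $M^h$. Otherwise (2) gives
$$d_M(z_i^+)^2\le|\lambda u_i-u_i^*|^2\le|u_i^*|^2-10^{-4}\lambda+0.067^2\lambda^2\le h^2 .$$

**The cone inequality.** For an ordered pair put
$$\Psi=\langle J_{\pi z_i}v,v\rangle=|v^\top|^2-|v^\perp|^2 .$$
A superscript $+$ denotes the value after a step. By (F2) and (F3), $\|J_{\pi z_i^+}-J_{\pi z_i}\|\le0.144\lambda$. If $\vartheta\le|v|\le0.22$, then (3) and the relaxed C3 give
$$\begin{aligned}\Psi^+&\ge\Psi+2\lambda\langle J_{\pi z_i}v,u_j-u_i\rangle-16\lambda^2|v|^2-0.144\lambda(1+4\lambda)^2|v|^2\\&\ge(1-\lambda)\Psi+\lambda(0.165-0.0016-0.1442)|v|^2\\&\ge(1-\lambda)\Psi .\end{aligned}\tag{4}$$

Let $S\ge0$ be the maximum of $-\Psi$ over pairs with $|v|\le0.22$, including $i=j$. Consider a pair with $|v^+|\le0.22$ and $\Psi^+<0$. Lemma 3(b) gives $|v^+|\le0.215$, and so $|v|\le0.22$. If $|v|\ge\vartheta$, then (4) applies. Otherwise $|v^+|\le2\vartheta$. Consequently
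$$S^+\le\max\{(1-\lambda)S,\ 4\vartheta^2\}.$$
Initially $S<1$, so finally $S\le\gamma^2$. This proves (Y2).

For $|v|\le0.22$, property (Y2) gives $|v|\le\sqrt2|v^\top|+\gamma$, and (Y3) follows from Lemma 3(a). For $|v|>0.22$, it follows from $|\pi y-\pi y'|\ge|v|-2h\ge|v|/3$.

**No holes appear.** The open balls of radius $\varepsilon+0.1$ around $P'$ cover $M$. Since $M$ has covering dimension $d$, there is a subordinate partition of unity $(\phi_p)$ with at most $d+1$ nonzero terms at each point. The map $g=\sum\phi_p\,p$ takes values in the convex hulls used above, and $|g(x)-x|\le0.35$.

Write $z_i^{(l)}$ for the positions after $l$ steps. Choose a partition of unity $(\psi_i)$ on $M$ subordinate to the sets $\{x:|g(x)-z_i^{(0)}|<\vartheta/2\}$, and put $g_l=\sum\psi_iz_i^{(l)}$.

Points whose weights are both nonzero at some $x$ start within $\vartheta$ of each other. By C3, they remain within
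$$(1+4\lambda)^k\vartheta\le2\gamma^2\le\gamma/2 .$$
So $g_l(M)$ lies within $\gamma/2$ of the cloud at time $l$. The straight-line homotopies between consecutive maps in $\mathrm{id},g_0,\dots,g_k$ therefore stay in $M^{0.4}$.

Thus $\pi\circ g_k$ is homotopic to the identity. It has mod 2 degree one on each component, so it is surjective. With (F2), this proves (Y1) and completes Proposition 6. ∎

## 6. Smoothing

We can now afford losses depending on $d$. Introduce a small parameter $t$, and put
$$\sigma=t^2,\qquad r=t^3,\qquad\gamma=t^4 .$$
The notation $O(\cdot)$ hides absolute constants. The notation $\tilde O(\cdot)$ hides factors $2^{\mathrm{poly}(d)}$ independent of $t,n,N,M$. All requirements below that $t$ be small are met by one choice $t=2^{-\mathrm{poly}(d)}$. Proposition 6 then runs within the time bound of Theorem A.

**Proposition 7.** *From $Y$ one can compute, in time $2^{\mathrm{poly}(d)}n^2N$, a set $X=\{\bar y:y\in Y\}$ with $|\bar y-y|\le10\sigma$ and the following properties.*

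- **(X1)** *Through each $a\in X$ passes an affine $d$-plane $L_a$ at angle at most $51^\circ$ to $T_{\pi a}$. Every point of $X\cap B(a,100r)$ is within $\tilde O(\gamma)$ of $L_a$, and every point of $L_a\cap B(a,100r)$ is within $\tilde O(\gamma)$ of $X$.*
- **(X2)** *If $a,b\in X$ and $|\pi a-\pi b|\le\sigma$, then $|a-b|\le3|\pi a-\pi b|+\tilde O(\gamma)$.*

*Proof.* **Step 1: a Lipschitz field of planes.** Choose a maximal $0.001$-separated subset $A$ of $Y$. By (Y3) and (F4), a ball of radius $0.01$ contains $2^{O(d)}$ of its points.

For $a\in A$, find an admissible frame $F$ by Lemma 5, and let $B_a$ be the compression of $J_F$ to $\mathbb R^N$. For $y\in Y$, let $C_y$ be the average of the $B_a$ with weights proportional to $(0.002-|y-a|)_+$.

Then $C_y$ is symmetric, $\|C_y\|\le1$, and $\|C_y-C_{y'}\|=\tilde O(|y-y'|)$. By Lemma 4(a), (F2) and (F3),
$$\langle C_yv,J_{\pi y}v\rangle\ge0.46|v|^2 .$$
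So $C_y$ has no eigenvalue in $(-0.46,0.46)$, and every operator on the segment from $C_y$ to $J_{\pi y}$ is invertible. Its positive spectral subspace $G_y$ therefore has dimension $d$.

Let $v\in G_y$ be a unit eigenvector of the compression of $J_{\pi y}$ to $G_y$, with eigenvalue $\beta$. Then $0.46\le\beta\langle C_yv,v\rangle$, so $\beta\ge0.46$. Thus $\cos(2\angle(G_y,T_{\pi y}))\ge0.46$. Together with the spectral gap, this gives
$$\angle(G_y,T_{\pi y})\le32^\circ,\qquad\|P_{G_y}-P_{G_{y'}}\|=\tilde O(|y-y'|+\gamma).\tag{5}$$

These bounds leave room to compute $G_y$ only to accuracy $\gamma$. For this, apply $O(\log(1/\gamma))$ steps of subspace iteration with $C_y+I$, starting from the range of one contributing $B_a+I$. All these operators have rank $2^{O(d)}$, so the cost is linear in $N$.

**Step 2: local graphs.** This step is used only in the analysis. Take a point $y_0\in Y$ as origin. Put $T=T_{\pi y_0}$, $\Pi=\Pi_{\pi y_0}$, $G=G_{y_0}$ and $\rho=1000\sigma$. Let $\mathcal C$ be the cone of vectors at angle at most $50^\circ$ to $T$.

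By (Y2) and (F3), every difference of length at least $10\gamma$ between points of $Y\cap B(0,\rho)$ lies in $\mathcal C$. Apply Kirszbraun's extension theorem to a maximal $10\gamma$-separated subset containing 0. We get an entire graph $\Gamma$ over $T$ with all secants in $\mathcal C$. It passes within $10\gamma$ of every point of $Y\cap B(0,\rho)$.

Conversely, every point of $\Gamma\cap B(0,\rho/10)$ is within $O(\gamma)$ of $Y$. To see this, let $u\in T$ with $|u|\le\rho/10$. Choose $y\in Y\cap B(0,\rho)$ minimizing $D=|u-\Pi y|$. Then $D\le\rho/10$, and $|y|\le0.3\rho$ by (Y2).

Put $e=u-\Pi y$. Lemma 1 and (F3) give $d_M(\pi y+e)=O(\sigma D)$. By (Y1), some $y'\in Y$ satisfies
$$|\pi y'-\pi y-e|\le\gamma+O(\sigma D).$$
By (Y3), $|y'-y|\le3.1D+5\gamma$, so $y'\in B(0,\rho)$. Minimality and Lemma 3(a) now give
$$D\le|\Pi(y'-y)-e|\le0.16|y'-y|+\gamma+O(\sigma D)\le D/2+2\gamma .$$
Thus $D\le4\gamma$, which proves the claim.

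Since $50^\circ+32^\circ<90^\circ$, the projection $P_G$ is bi-Lipschitz on $\Gamma$. Its image is closed, and is open by invariance of domain. Hence $\Gamma=\Phi(G)$, where $P_G\Phi=\mathrm{id}$ and $\Phi$ is 8-Lipschitz.

Let $\omega$ be the probability density on $G$ proportional to $(1-|u|^2/\sigma^2)_+^3$. Put $\bar\Phi=\Phi*\omega$. Then
$$P_G\bar\Phi=\mathrm{id},\qquad\|D^2\bar\Phi\|=\tilde O(1/\sigma).\tag{6}$$

The secants of $\bar\Phi$ also lie in $\mathcal C$. Indeed, $\mathcal C$ is the set where the quadratic form $\tan^2(50^\circ)|\Pi v|^2-|v-\Pi v|^2$ is nonnegative. This form is negative definite on $G^\perp$. So each slice $\mathcal C\cap(e+G^\perp)$ is convex, and $\bar\Phi(u+e)-\bar\Phi(u)$ is an average of its elements.

**Step 3: the computation.** For $y\in Y$, take a cubic grid of mesh $\gamma$ in the ball of radius $\sigma$ in $G_y$. For each grid point $u$, choose $\xi_y(u)\in Y\cap B(y,10\sigma)$ minimizing
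$$|P_{G_y}(\xi_y(u)-y)-u|.$$
By Step 2 applied at $y$, the minimum is $O(\gamma)$. Let $\bar y$ be the average of the $\xi_y(u)$ with weights proportional to $(1-|u|^2/\sigma^2)^3$. Clearly $|\bar y-y|\le10\sigma$.

Return to the chart at $y_0$, and suppose $|y|\le80\sigma$. By (5), there is a linear isometry $\iota:G_y\to G$ within $\tilde O(\sigma)$ of the inclusion of $G_y$ in $\mathbb R^N$. Since $\sigma^2=\gamma$ and $\xi_y(u)$ is within $10\gamma$ of $\Gamma$,
$$\xi_y(u)=\Phi(P_Gy+\iota u)+\tilde O(\gamma).$$
Replacing the grid average by the integral costs another $\tilde O(\gamma)$. Therefore
$$\bar y=\bar\Phi(P_Gy)+\tilde O(\gamma).\tag{7}$$

For $a=\bar y_0$, set $L_a=a+D\bar\Phi(0)G$. Its directions lie in $\mathcal C$, which gives the angle bound. By (6), the Taylor error of $\bar\Phi$ at distance $O(r)$ is $\tilde O(r^2/\sigma)=\tilde O(\gamma)$.

Any $\bar y\in B(a,100r)$ has $|y|\le21\sigma$. By (6) and (7) it has $|P_Gy|=O(r)$, and so lies within $\tilde O(\gamma)$ of $L_a$. Conversely, for $u\in G$ with $|u|=O(r)$, Step 2 gives $y$ within $O(\gamma)$ of $\Phi(u)$. Then $\bar y=\bar\Phi(u)+\tilde O(\gamma)$. This proves (X1).

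Finally, suppose $b=\bar y$ and $|\pi a-\pi b|\le\sigma$. By (F2) and (Y3), $|y|\le80\sigma$. By (7), $b-a$ is within $\tilde O(\gamma)$ of $\mathcal C$. Lemma 3(a) gives
$$|\pi b-\pi a|\ge(\cos50^\circ-0.16)|b-a|-\tilde O(\gamma),$$
which implies (X2). ∎

## 7. Triangulating

In this section, lengths are measured in units of $r$. The errors in (X1) and (X2) become $\tilde O(t)$. For a nondegenerate simplex $\tau$, let $S(\tau)$ be its smallest circumsphere in $\mathbb R^N$.

### Choosing the vertices

Let $\zeta=2^{-Cd^2}$, with $C$ a large absolute constant. Process a maximal 1-separated subset of $X$ in any order. For each of its points $a$, choose $q\in X\cap B(a,1/4)$ as follows. For every set $\tau$ of previously chosen points in $B(a,61)$ with diameter at most 60, require:

1. $\operatorname{dist}(q,\operatorname{aff}\tau)\ge\zeta$ if $1\le|\tau|\le d$;
2. $\operatorname{dist}(q,S(\tau))\ge\zeta$ if $|\tau|=d+1$.

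We show by induction that such a choice exists. By the first condition, every earlier $d$-simplex of diameter at most 60 has volume at least $\zeta^d/d!$. If it lies in $B(a,61)$, its circumcentre is therefore within $\tilde O(t)$ of $L_a$.

The earlier points are $1/2$-separated. By (X1), there are only $2^{O(d^2)}$ sets $\tau$ to consider.

In the disc $L_a\cap B(a,1/5)$, the points within $2\zeta$ of one forbidden flat or sphere lie in a slab or spherical shell of width at most $6\zeta$. This occupies a fraction $O(d\zeta)$ of the disc. For shells, use the coarea formula and the fact that the part of a sphere inside a ball has area at most that of the ball's boundary.

For large $C$, some point of the disc avoids all these sets. By (X1), a point of $X$ within $\tilde O(t)$ of it meets both requirements. The algorithm finds such a point by scanning $X$.

Let $Q$ be the set of chosen points. It is $1/2$-separated and $5/4$-dense in $X$.

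**The output $K$ consists of the $d$-simplices $\tau\subset Q$ of circumradius at most 2 for which $S(\tau)$ encloses no point of $Q$, together with their faces.**

Choosing $Q$ and listing these simplices takes time $2^{\mathrm{poly}(d)}n^2N$.

### The output is a manifold

Fix $q\in Q$, and project $Q_q=Q\cap B(q,30)$ orthogonally to $L_q$. This changes squared distances by $\tilde O(t)$.

The squared volume of a $d$-simplex is a polynomial in the squared distances. Its squared circumradius, and the power of another point with respect to its smallest circumsphere, are such polynomials divided by the squared volume. Volumes are at least $\zeta^d/d!$. So projection changes all these quantities by $\tilde O(t)$.

Among any $d+2$ points of $Q_q$, the last one chosen has power at least $\zeta^2$ in absolute value with respect to the sphere of the others. For $d+2$ points $p_i$ in a $d$-plane, the product
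$$(\text{volume of }d+1\text{ of them})\times|\text{power of the remaining one}|$$
equals $|\det(1,p_i,|p_i|^2)|/d!$, whichever point is singled out. Hence all these powers are at least $2^{-\mathrm{poly}(d)}$ in absolute value, with a bound independent of $t$.

For small $t$, projection therefore preserves the signs of all the powers. The projected points are in general position and have a unique Delaunay triangulation.

Every point of $L_q\cap B(q,28)$ is at distance less than $1.3$ from a projected point. So the Delaunay triangulation covers the disc $D=L_q\cap B(q,17)$, and each of its $d$-simplices meeting $D$ has circumradius at most $1.3$. Otherwise an empty half-space or a larger empty ball would contain an empty ball of radius $1.3$ centred in $B(q,19)$.

Let $K_q$ be generated by the $d$-simplices of $K$ that have a vertex in $B(q,20)$. Preservation of signs has two consequences.

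- Every $d$-simplex of $K_q$ projects to a Delaunay simplex.
- Every Delaunay $d$-simplex meeting $D$ lifts to a simplex of $K_q$. Indeed, the lift has circumradius less than 2, vertices in $B(q,20)$, and circumball inside $B(q,24)$.

Thus projection embeds $K_q$ as a subcomplex of the Delaunay triangulation that covers $D$. Any two intersecting simplices of $K$ lie in a common $K_q$, so $K$ is embedded.

By the volume bound, each simplex of $K_q$ makes an angle $\tilde O(t)$ with $L_q$. The part of $|K_q|$ over the convex set $D$ is therefore a graph with Lipschitz constant $\tilde O(t)$.

Every point of a $d$-simplex of $K$ is within 2 of one of its vertices. So this graph contains $|K|\cap B(q,16)$, and these neighbourhoods cover $|K|$ as $q$ varies. Hence $|K|$ is a closed $d$-manifold.

### The output is faithful

In the original units, $|K|\subset M^{h+10\sigma+2r}\subset M^{0.067}\subset M^{1/14}$.

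Suppose distinct points $w,w'\in|K|$ have the same projection to $M$. Choose vertices $q,q'$ within 2 of them. By (F2), $|\pi q-\pi q'|\le4.3$. By (X2), $|q-q'|\le13$.

So both points lie on the graph over $L_q$ just described. By (X1) and (F3), the vector $w-w'$ makes an angle at most $52^\circ$ with $T_{\pi w}$. But it is normal to $M$ at $\pi w$, a contradiction.

Thus $\pi$ is injective on $|K|$. Its image is closed, and is open by invariance of domain. By (Y1) and Proposition 7, the image is $O(\sigma)$-dense in the original units, so it meets every component of $M$. Therefore $\pi:|K|\to M$ is a homeomorphism. This proves Theorem A. ∎

## 8. Scope and open questions

By Lemma 1, a tangent disc of radius $3/4$ lies within $1/4$ of $M$, and hence within $1/2$ of $P$. Comparing volumes gives $n\ge(3/2)^d$. So the running time in Theorem A is $n^{\mathrm{polylog}\,n}N$ even when $d$ is unrestricted.

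The algorithm is theoretical, and its constants are large. Its vertices are new points rather than sample points. Its sampling condition uses the global reach rather than the local feature size.

Two gaps remain. I do not know whether the whole range of Theorem B admits an efficient algorithm. Also, the sharpness in Theorem B concerns the nearest-point projection. The largest Hausdorff error at which a sample determines the isotopy type lies between $(1-1/\sqrt2)R$ and $R/2$, and its exact value is open.
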